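# Onset and number of avoided crossings in one-dimensional double wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widening one well of a one-dimensional double well is known to produce avoided crossings, that is, local minima of the gaps between neighbouring levels. We determine how strong a barrier they need, how many there are and where they stop. A level of the fixed well with a large quality factor $Q$ produces $3\sqrt3\,Q^2/\pi+O(Q)$ of them if the widened well is flat, and half as many if it is harmonic, whatever the shape of the fixed well. For a thick rectangular barrier between flat wells, the lowest such level gives the leading term of the total number in the whole spectrum. For a barrier $V\ge0$ between rigid walls there is no avoided crossing if $\int xV\,dx\le1$. The least value of this integral that allows one in the $n$-th gap is $\pi+O(1/n)$. Every integrable barrier of this kind gives finitely many avoided crossings, whereas a Dirac delta above the threshold $\pi$ gives infinitely many.

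---

Bound states in one dimension are non-degenerate, so the gap $G_n(\lambda)=E_{n+1}(\lambda)-E_n(\lambda)$ stays positive however a parameter $\lambda$ is tuned. It may still shrink for a while and then grow. We call every local minimum of $G_n(\lambda)$ an avoided crossing (AC). This definition needs no arbitrary measure of closeness, and it is unaffected by a monotonic change of parameter. An empty box of width $\lambda$ has $G_n\propto\lambda^{-2}$ and no AC.

Ahmed, Pavaskar, Sharma and Prakash [1] found ACs by plotting the lowest four or five levels of four solvable double wells against the width of one well. They singled out the ACs far from the symmetric configuration as needing further study. Other solvable examples followed [2,3].

A single narrow AC is well understood. It occurs when a level of one well matches a level of the other [3], and WKB theory gives its gap [4]. Hagedorn and Meller [5] proved semiclassical estimates relating such gaps to the width of a shape resonance. Sequences of ACs in a growing box or oscillator trap are routinely used to extract resonance parameters [6]. The two-level picture is known to fail when the levels of the wide well become dense [7]. The delta barrier in a box has also been studied in detail as a function of its strength [8].

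To our knowledge, these works give neither a threshold for the existence of ACs nor their number. Here we prove results of both kinds, for classes of potentials that include the four models of [1]. We state the results, apply them to these models, and give the proofs in the Appendices.

We take $2\mu=1=\hbar$, where $\mu$ is the mass, so that
$$\psi''(x)+[E-V(x)]\psi(x)=0,\qquad E=k^2. \tag{1}$$
The left well and the barrier occupy $x\le R$ and are kept fixed. The right well, $x>R$, is of one of two kinds:

- **Flat:** $V=0$ up to a rigid wall at $R+b$. We put $\lambda=b$ and $\nu=1/2$.
- **Harmonic:** $V=\omega^2(x-R)^2/4$. We put $\lambda=\pi/(2\omega)$ and $\nu=1$.

The solution obeying the right boundary condition has $\psi'/\psi=-k\cot\Omega(s)$ at $R+$, where $s=\lambda E^\nu$. For the flat well $\Omega(s)=s$. For the harmonic well, the values of the parabolic cylinder functions at the origin and the reflection formula [9] give
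$$\cot\Omega(s)=\eta(s/\pi)\cot(s+\pi/4),\qquad \eta(z)=\frac{\Gamma(z+3/4)}{\sqrt z\,\Gamma(z+1/4)}. \tag{2}$$
Stirling's series gives $\eta=1+O(z^{-2})$ in a sector around the positive axis. In both cases, therefore, $\Omega(s)=s+\text{const}+O(s^{-2})$, and every derivative of the remainder is also $O(s^{-2})$.

Let $u(x,E)$ be a non-zero solution obeying the left boundary condition, real for real $E$. Define
$$f(E)=u'(R+)-iku(R)=|f|\,e^{-i\theta(E)}. \tag{3}$$
Matching at $R$ gives the usual condition for positive eigenvalues,
$$\theta(E)+\Omega(\lambda E^\nu)=n\pi. \tag{4}$$

We say that a family of barriers *becomes opaque at* $E_*>0$ if $u$ can be normalized so that $f$ is analytic in a fixed disc about $E_*$ and converges uniformly there to a function with a simple zero at $E_*$. This holds, for any left well, with a strong delta barrier, a high barrier of any shape, or a thick rectangular barrier (Proposition 1). The function $f$ then has one zero $E_0-i\Gamma_0/2$ near $E_*$. This is the resonance of the left well, and $Q=E_0/\Gamma_0\to\infty$ is its quality factor.

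Our first result (Proposition 2) is that the number of ACs along the line $E\approx E_0$ is
$$\boxed{N=\frac{3\sqrt3}{2\pi\nu}\,Q^2+O(Q).} \tag{5}$$
The pair $(n,n+1)$ has exactly one of them, at $\lambda E_0^\nu\approx n\pi$, until $n$ reaches $N$. After that there are no more. Symmetry of the potential plays no part. With $d=E_0/(\nu n)$, the level spacing of the right well, the gap $G$ at the AC obeys
$$\frac{\pi G}{2d}=\arctan\frac{\Gamma_0}{G}\ \Big[1+O\Big(\frac1n+\frac1Q\Big)\Big]. \tag{6}$$
The leading form of (6) is that of one level coupled to an equidistant ladder [7]. For $n\ll Q$ it gives the narrow two-level gap $G^2\approx2d\Gamma_0/\pi$. For $n\gg Q$ it gives $G\approx d$, and the minima are shallow. Thus the two-level picture covers only a fraction $O(1/Q)$ of the sequence.

Our second result (Propositions 3 and 4) needs no opaque limit. Place a rigid wall at $x=0$, let $V\ge0$, and let the right well be flat. The relevant measure of strength is
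$$B=\int_0^R xV(x)\,dx, \tag{7}$$
the integral familiar from Bargmann's bound on the number of bound states [10]. Let $B_n$ be the infimum of $B$ over all such barriers for which $G_n$ has an AC. Then
$$\boxed{B_n\ge1\ \text{ for all } n,\qquad B_n=\pi+O(1/n).} \tag{8}$$
Moreover, the total number of ACs, over all levels and all widths, is finite if $B<\pi$ or if $V$ contains no delta function.

**M1: Delta barrier in a box**

Let $V=g\,\delta(x-a)$ with $g>0$, and let the walls be at $0$ and $a+b$. Here $B=ga$. There is no AC for $ga\le1$, and there are finitely many for $ga<\pi$. For $ga>\pi$ the $n$-th gap has
$$\frac{2n}{\pi}\arccos\frac{\pi}{ga}+O(1) \tag{9}$$
ACs (Proposition 4), so the total is infinite.

As $g\to\infty$, the $j$-th level of the left well has $Q\simeq(ga)^2/(4\pi j)$, by (A-1). Its line carries
$$N\simeq\frac{3\sqrt3\,(ga)^4}{16\pi^3j^2} \tag{10}$$
ACs, the last at $b/a\simeq N/j$. The ACs therefore persist up to a width ratio that grows as the fourth power of the barrier strength.

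**M2: Rectangular barrier in a box**

Let the left well have width $a$, and let the barrier have height $V_0$ and width $w$. The total number of ACs is finite for all values of these parameters.

Suppose that $V_0a^2>\pi^2/4$. Let $E_*=k^2$ be the lowest root of $k\cot ka=-p$, where $p=\sqrt{V_0-E}$. As $w\to\infty$, the number of ACs in the entire spectrum is (Proposition 5)
$$N_{\rm tot}=\frac{3\sqrt3}{\pi}Q^2\,[1+O(e^{-cw})],\qquad Q\simeq\frac{V_0^2(1+pa)}{16kp^3}\,e^{2pw}, \tag{11}$$
for some $c>0$. The last one occurs at $b\simeq3\sqrt3\,Q^2/k$.

The example in Fig. 5 of [1] has $V_0=10$, $a=1$ and $w=2$ in our notation. There the leading terms of (11) give $Q\approx4.6\times10^3$ and $N_{\rm tot}\approx3.6\times10^7$. The ACs seen in that figure near $E=5.37$ are the start of this sequence.

**M3: Delta barrier between harmonic wells**

Let the left well have frequency $\omega_1$, and let $g\to\infty$. Its levels tend to $E_*=(2j-1/2)\omega_1$. By (2), the normalized states have $\varphi'(R)^2=2\omega_1k\eta_j/\pi$, where $\eta_j=\eta(j-1/4)$. Equations (A-1) and (5), with $\nu=1$, give
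$$Q\simeq\frac{\pi g^2}{4\omega_1\eta_j},\qquad N\simeq\frac{3\sqrt3\,\pi g^4}{32\,\omega_1^2\eta_j^2}. \tag{12}$$
Since $\eta_j$ is close to 1, this number hardly depends on $j$, in contrast with (10).

**M4: Rectangular barrier between harmonic wells**

Let $\varphi$ be a normalized bound state, of energy $E_*=k^2$, of the left well continued by the constant $V_0$ beyond the barrier edge $x_0$. As $w\to\infty$,
$$N\simeq\frac{3\sqrt3}{128\pi}\,\frac{k^2V_0^2}{p^4\varphi(x_0)^4}\,e^{4pw}. \tag{13}$$
In M3 and M4 the sequence ends when the frequency of the right well falls to $\omega\simeq E_*/(2N)$.

In conclusion, the ACs far from symmetry belong to a finite sequence whose length is fixed by one number, the quality factor. In a box, ACs also need a minimum barrier strength, which tends to the universal value $\pi$ for high levels. We have not determined $B_n$ exactly for small $n$, nor treated the borderline case $ga=\pi$ of M1.

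## Appendix 1

**Proposition 1:** Let the left well occupy $x<x_0$ and be closed on the left by a wall or by $V\to+\infty$. The following barriers become opaque at the stated energies $E_*>0$.

(i) The barrier $g\,\delta(x-x_0)$ with $g\to\infty$, at each level of the left well closed by a wall at $x_0$.

(ii) Any barrier on a fixed interval $[x_0,R]$ whose minimum height tends to infinity, at the same levels.

(iii) A rectangular barrier of height $V_0$ and width $w\to\infty$, at each bound state of the left well continued by the constant $V_0$.

If $\varphi$ is the normalized state concerned, then in cases (i) and (iii) respectively
$$\Gamma_0\simeq\frac{2k\,\varphi'(x_0)^2}{g^2},\qquad \Gamma_0\simeq\frac{8kp^2\varphi(x_0)^2}{V_0}\,e^{-2pw}. \tag{A-1}$$

**Proof:** Here $u$ and $u'$ denote values at $x_0-$, chosen analytic in $E$. We use the Wronskian identity $u'\partial_Eu-u\,\partial_Eu'=\int^{x_0}u(x)^2dx$. It shows that the real zeros of $u$ are simple.

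(i) We have $f=(g-ik)u+u'$, so $f/g\to u$. The zero of $f$ solves $u/u'=-1/(g-ik)$, and $\partial_E(u/u')=1/\varphi'(x_0)^2$ at $E_*$. Taking imaginary parts gives (A-1).

(ii) Let $y_1,y_2$ be the solutions with data $(1,0)$ and $(0,1)$ at $x_0$. If $V-\mathrm{Re}\,E\ge q^2$ on the barrier, every function $y$ satisfies
$$\int_{x_0}^R\big[|y'|^2+(V-\mathrm{Re}\,E)|y|^2\big]dx\ge M\max\big(|y(x_0)|^2,|y(R)|^2\big),$$
with $M=q\tanh q(R-x_0)\to\infty$. For a solution, the left side equals $\mathrm{Re}\,(y'\bar y)\big|_{x_0}^R$.

Apply this to $y_1$ and to the solution with data $(1,0)$ at $R$. We get $|y_1'|\ge M\max(1,|y_1|,|y_2'|)$ at $R$. The Wronskian $y_1y_2'-y_1'y_2=1$ then gives $y_2/y_1'=O(M^{-2})$. Since $f=u(y_1'-iky_1)+u'(y_2'-iky_2)$, it follows that $f/y_1'\to u$.

(iii) Direct matching gives
$$2p\,e^{-pw}f=(p-ik)(pu+u')-(p+ik)(pu-u')e^{-2pw}. \tag{A-2}$$
The last term tends to zero. At a zero of $pu+u'$ we have $\partial_E(p+u'/u)=-1/\varphi(x_0)^2$, so this zero is simple. The zero of $f$ is displaced from it by $-2p\varphi(x_0)^2e^{-2pw}(p+ik)^2/V_0$ to leading order, which gives (A-1). ∎

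For the flat left well of M2, $\varphi(x_0)^2=2pk^2/[V_0(1+pa)]$. This gives the value of $Q$ in (11).

## Appendix 2

**Proposition 2:** Let a family of barriers become opaque at $E_*$. Fix the label $n$ in (4) by $0\le\theta(E_0)<2\pi$, and put $N_0=3\sqrt3\,Q^2/(2\pi\nu)$. There are constants $\rho,\lambda_0,C>0$ such that the following holds for all sufficiently opaque members of the family.

Call an AC *attached* to $E_0$ if $\lambda\ge\lambda_0$ and both levels lie in $I=[E_0-\rho,E_0+\rho]$. Each pair $(n,n+1)$ has at most one attached AC. It has exactly one if $C\le n\le N_0-CQ$, and none if $n\ge N_0+CQ$. The gap at an attached AC obeys (6).

**Proof:** By Hurwitz's theorem, $f=(E-E_0+i\Gamma_0/2)h(E)$ on a smaller fixed disc, with $h$ and $1/h$ analytic and uniformly bounded. The zero is not real, since $u$ and $u'$ cannot vanish together. It is not in the upper half plane, since it would then be a non-real eigenvalue of the self-adjoint problem with $V=0$ for $x>R$. Hence $\Gamma_0>0$.

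Choose units with $E_0=1$ and put
$$\gamma=\frac1{2Q},\qquad t=\frac{E-1}{\gamma},\qquad \ell(t)=\frac1{1+t^2}.$$
Then
$$\theta(E)=\arctan t+\beta(E), \tag{A-3}$$
where $\beta$ and each of its derivatives are uniformly bounded on $I$.

We take $\rho$ small, then $\lambda_0$ large, then $\gamma$ small. The constants in the estimates do not depend on these choices, except for the $C$ of the statement. We write $x\asymp y$ when $x/y$ lies between two positive constants, and $c$ for a positive constant.

*Step 1: slopes.* For $\lambda\ge\lambda_0$ the left side of (4) increases with $E$ on $I$, so consecutive levels have consecutive labels. Along a level, $dE/d\lambda=-1/P$, where
$$P(E,\lambda)=\frac{\nu\lambda}{E}+\alpha\theta'>0,\qquad \alpha=\frac1{E^\nu\Omega'(s)}. \tag{A-4}$$
The $E$-derivative along a level is $\mathcal D=\partial_E-P\partial_\lambda$. Using $\mathcal Ds=-\theta'/\Omega'$, we find
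$$\mathcal DP=\alpha\theta''-\frac{2\nu\alpha\theta'}{E}-\frac{\nu(\nu+1)\lambda}{E^2}+\varepsilon\theta'^2,\qquad \varepsilon=\frac{\alpha\Omega''}{\Omega'^2}. \tag{A-5}$$
Here $\alpha=1+O(|E-1|+\lambda^{-2})$, $\partial_E\alpha=O(1)$, $\varepsilon=O(\lambda^{-2})$ and $\partial_E\varepsilon=O(\lambda^{-1})$.

Fix $n$, and let subscripts 1 and 2 refer to the levels $n$ and $n+1$. Write $G=E_2-E_1$ and $[F]=(F_2-F_1)/G$. Then $G'$ has the sign of $[P]$. At a stationary point $P_1=P_2$, and $G''=-G[\mathcal DP]/P^3$.

*Step 2: divided differences.* Put $m=(t_1+t_2)/2$, $\tau=t_1t_2$, $T=\max(1,|t_1|,|t_2|)$ and
$$Z=(1+t_1^2)(1+t_2^2)=(1-\tau)^2+4m^2,\qquad K=(1-\tau)^2-4m^2\tau,\qquad W=\frac1{\gamma\sqrt Z}.$$
The values $\lambda\ge\lambda_0$ for which both levels lie in $I$ form an interval, on which $m$ strictly decreases. From (A-3),
$$[\theta']=-2mW^2+O(1),\qquad [\theta'']=-\frac{2K}{\gamma^3Z^2}+O(1).$$

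Let $\chi=\pi-\arctan t_2+\arctan t_1\in(0,\pi)$, so that $\sin\chi=GW$. Subtracting the two conditions (4) gives $\chi=G[\Omega+\beta]\asymp\lambda G$. Therefore
$$G=O(1/\lambda),\qquad W\asymp\lambda\,\frac{\sin\chi}{\chi},\qquad c\lambda(\pi-\chi)\le W=O(\lambda). \tag{A-6}$$
Suppose that $|m|\le1$. If $t_2-t_1\le1$, then $Z=O(1)$. Otherwise $\pi-\chi\ge c$. Hence
$$W\ge c\min(\lambda,1/\gamma)\qquad\text{for }|m|\le1. \tag{A-7}$$

We use the product rule $[FH]=F_j[H]+H_i[F]$, where $i$ is the level with the larger $|t|$ and $j$ is the other. Since $\theta'_i=O(W+1)$,
$$[P]=-\frac{\nu\lambda}{E_1E_2}-2\alpha_jmW^2+O(W+1). \tag{A-8}$$
In particular, $[P]<0$ for $m\ge1/2$.

At a stationary point, (A-6) and (A-8) give $mW^2=O(\lambda)$. Then $[\theta']$, $\theta_1'$ and $\theta_2'$ are $O(\lambda)$, and the last three terms of (A-5) contribute $O(\lambda)$ to $[\mathcal DP]$. Since $\theta_i''=O(\gamma^{-2}T^{-3}+1)$, at a stationary point we have
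$$[\mathcal DP]=-\frac{2\alpha_jK}{\gamma^3Z^2}+O(\gamma^{-2}T^{-3}+\lambda). \tag{A-9}$$
If also $m\le-1/2$, then $W=O(\sqrt\lambda)$, and (A-8) and (A-6) give
$$|m|W^2\asymp\lambda,\qquad \pi-\chi=O(\lambda^{-1/2}). \tag{A-10}$$

*Step 3: at most one minimum.* We examine the stationary points in three ranges of $m$.

(a) Let $|m|\le1/2$. Then $\tau\le m^2\le1/4$, which implies $K\ge Z/5$. The main term of (A-9) is therefore at most $-c/(\gamma^3Z)=-cW^2/\gamma$. Since $Z\le4T^4$, the first error has relative size $O(\gamma T)=O(\rho)$. Equation (A-8) gives $\lambda=O(W^2)$, so the second has relative size $O(\gamma)$. Thus $G''>0$, and every stationary point in this range is a minimum.

(b) Let $m\le-3/4$. By (A-10), $\arctan t_2\le\arctan m+O(\lambda^{-1/2})$, so $t_2\le-2/3$. For $t\le-2/3$ we have $\ell''=2(3t^2-1)/(1+t^2)^3\ge ct^{-4}$. Now $-2K/Z^2$ is the mean of $\ell''$ over $[t_1,t_2]$, so the main term of (A-9) is at least $c/(\gamma^3|t_1||t_2|^3)$.

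By (A-10), $\lambda\asymp1/(\gamma^2|t_1|t_2^2)$. The main term is therefore at least $c\lambda/\rho$, while both errors are $O(\lambda)$. Every stationary point in this range is a maximum.

(c) Suppose there is a stationary point with $-3/4\le m\le-1/2$. By (A-10), $t_1$ and $t_2$ are bounded there, so $W\asymp1/\gamma$ and $\lambda\asymp\gamma^{-2}$. Because $\lambda E_1^\nu=n\pi+O(1)$, we have $\lambda\asymp\gamma^{-2}$ throughout this range of $m$. Hence $t_2-t_1=O(\gamma)$ and $[t_1,t_2]\subset[-0.8,-0.4]$. On this interval $\ell'''=24t(1-t^2)/(1+t^2)^4\le-c$.

For $E_1\le E\le E_2$, Eqs. (A-3)–(A-5) give $P\asymp\gamma^{-2}$ and $\partial_EP=O(\gamma^{-2})$. They also show that $\mathcal DP$ and $\mathcal D^2P-\alpha\theta'''$ are $O(\gamma^{-2})$, with $\partial_E$-derivatives $O(\gamma^{-3})$. Consequently
$$\frac{d^2(P_2-P_1)}{d\lambda^2}=\int_{E_1}^{E_2}\partial_E\Big(\frac{\mathcal D^2P}{P^2}-\frac{(\mathcal DP)^2}{P^3}\Big)dE=\int_{E_1}^{E_2}\frac{\alpha\ell'''(t)+O(\gamma)}{\gamma^4P^2}\,dE<0.$$
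So $P_2-P_1$ is strictly concave in this range.

Now suppose that $G$ has two minima. By (b), both have $m>-3/4$. By (a), the maximum between them has $m<-1/2$. That maximum and the second minimum thus lie inside range (c), where $P_2-P_1$ takes the signs $+,-,+$ in turn. This contradicts concavity.

*Step 4: existence.* For $n\ge C$, $m$ runs through $[-1,1]$ while both levels stay in $I$ and $\lambda\ge\lambda_0$. In this range
$$E_{1,2}=1+O(\gamma+1/\lambda),\qquad \lambda=n\pi[1+O(\gamma)]+O(1).$$
Since $[P]<0$ at $m=1$, a minimum exists if $[P]>0$ at $m=-1/\sqrt3$. By (A-7) and (A-8), this holds when $\lambda\le c_1\gamma^{-2}$ for a small constant $c_1$.

When $\lambda\ge c_1\gamma^{-2}$ and $|m|\le1$, we have $t_{1,2}=m+O(\gamma)$, and (A-8) becomes
$$\gamma^2[P]=\ell'(m)-\pi\nu n\gamma^2\,\{1+O(\gamma)\}+O(\gamma). \tag{A-11}$$
The maximum of $\ell'$ is $\ell'(-1/\sqrt3)=3\sqrt3/8=\pi\nu N_0\gamma^2$. So a minimum exists for $n\le N_0-CQ$. For $n\ge N_0+CQ$ we have $[P]<0$ on $|m|\le1$, and no minimum lies outside that range.

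*Step 5: the gap.* Put $\delta=G/\Gamma_0=(t_2-t_1)/2$ and $\delta_0=\cot(\chi/2)$. The subtraction formula for tangents gives
$$\frac1{\delta_0}-\delta_0=\frac{1+m^2}{\delta}-\delta,$$
so that $\delta_0\le\delta\le(1+m^2)\delta_0$. It follows that $\chi/2=\arctan(1/\delta)\,\{1+O(m^2\min(1,\delta))\}$.

At the minimum, (A-7) and (A-8) give $m=O(1/\lambda+\lambda\gamma^2)$. Also $\delta=O(1/(\lambda\gamma))$ and $\lambda=O(\gamma^{-2})$. The relative error is therefore $O(\lambda^{-2}+\gamma)$. Finally, $\chi=\pi\nu nG\,\{1+O(1/n+\gamma)\}$, which proves (6). ∎

## Appendix 3

In this Appendix the walls are at $0$ and $L=R+b$. The potential $V\ge0$ is the sum of an integrable function and finitely many delta functions on $(0,R]$. Levels are numbered from $n=1$.

We use the variable phase of Prüfer and Calogero [11], defined by $\tan\theta(x,k)=ku/u'$ and $\theta(0,k)=0$. Subscripts 1 and 2 again refer to the levels $n$ and $n+1$.

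**Proposition 3:**

(a) If $B\le1$, then $G_n'(L)<0$ for all $n$ and $L$.

(b) Uniformly in $L$ and in all $V$ with $B\le B_0$,
$$G_n'(L)=-\frac{4\pi n}{L^3}\Big\{\pi+\int_0^R xV\sin\frac{\pi x}{L}\,\cos(\theta_1+\theta_2)\,dx+O(1/n)\Big\}. \tag{A-12}$$
Hence an AC in the $n$-th gap requires $B\ge\pi-C/n$.

(c) There is no AC for $L>C(B)R$. The total number of ACs is finite if $B<\pi$ or if $V$ has no delta function.

**Proof:** Put $y=kx$, $dB=xV\,dx$ and $\sigma=y-\theta$. Equation (1) becomes
$$d\sigma=\frac{\sin^2\theta}{y}\,dB,\qquad 0\le\theta\le y.$$
Across a delta function, this equation is run with $x$ fixed and $B$ increasing. That reproduces the jump $g/k$ of $\cot\theta$ exactly. All integrals, including (A-12), are understood in this way.

Let a dot denote $k\partial_k$, and put $X=-\dot\sigma$, so that $\dot\theta=y+X$. Then
$$dX=\Big(\frac{\sin^2\theta}{y}-\sin2\theta-X\,\frac{\sin2\theta}{y}\Big)dB. \tag{A-13}$$
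Equivalently, $d\dot\theta=dy+(\sin^2\theta-\dot\theta\sin2\theta)\,dB/y$. Since $|\sin2\theta|\le2y$, this gives $\dot\theta\ge e^{-2B}y$.

For $x>R$, $\sigma$ and $X$ depend only on $k$. With $S=kL$, the $n$-th level satisfies
$$S=n\pi+\sigma(k),\qquad \frac{dE}{dL}=-\frac{2}{L^3}\,\frac{S^3}{S+X}. \tag{A-14}$$
Thus $G_n'<0$ exactly when $(S_2/S_1)^2(1+X_1/S_1)>1+X_2/S_2$. A sufficient condition is that both levels satisfy
$$0\le\sigma\le0.73,\qquad -1.3\le X\le2.5. \tag{A-15}$$
Indeed, then $S_1\ge\pi$ and $S_2-S_1\ge2.4$, and
$$\Big(1+\frac{2.4}{S_1}\Big)^2\Big(1-\frac{1.3}{S_1}\Big)=1+\frac{3.5}{S_1}-\frac{0.48}{S_1^2}-\frac{7.488}{S_1^3}>1+\frac{2.5}{S_1}.$$

(a) For $\theta\ge0$ we have $\sin^2\theta\le0.73\,\theta$ and $-\sin2\theta\le\theta/2$. The first inequality gives $\sigma\le0.73B$ and places the source term of (A-13) in $[-1,1.73]$. By the second, the integrating factor has total weight at most $\int_0^1e^{z/2}dz<1.3$. So $-1.3\le X\le2.25$, and (A-15) holds.

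(b) The source term of (A-13) is $O(\min(1,y))$. Gronwall's inequality gives $X=O(\min(1,y))$, and hence $\dot\theta=O(y)$. Differentiating (A-13), we get
$$d\dot X=\Big(-k\partial_k\sin2\theta-\dot X\,\frac{\sin2\theta}{y}+O(\min(1,y))\Big)dB.$$
The first term is $O(y)$, so Gronwall's inequality gives $\dot X=O(y)$. The second term is then $O(1)$, and
$$\dot X=-k\partial_k\int\sin2\theta\,dB+O(1).$$

By (A-14), $S_{1,2}=n\pi+O(1)$, so $\ln(k_2/k_1)=O(1/n)$. Integration over $\ln k$ gives $\sigma_2-\sigma_1=O(1/n)$ at every $x$, and
$$X_2-X_1=-\int(\sin2\theta_2-\sin2\theta_1)\,dB+O(1/n).$$
It follows that $S_2-S_1=\pi+O(1/n)$ and $\theta_2-\theta_1=\pi x/L+O(1/n)$. Moreover,
$$\frac{S^3}{S+X}=S^2-SX+\frac{SX^2}{S+X}=S^2-SX+O(1).$$
Hence $G_n'=-(2\pi n/L^3)\{2\pi-(X_2-X_1)+O(1/n)\}$, which is (A-12).

(c) By (A-14), $G_n'<0$ if $(kL+X)/k^3$ decreases with $k$. Its derivative has the sign of $-2kL-3X+\dot X$. Since $X$ and $\dot X$ are $O(kR)$, this is negative for $L>C(B)R$.

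Each $G_n$ is analytic on the closed interval $[R,C(B)R]$. It is not constant, because it is positive and tends to zero as $L\to\infty$. So each gap has finitely many ACs, and it remains to bound $n$.

If $B<\pi$, part (b) bounds $n$. If $V$ has no delta function, put $v=\int V\,dx$. For $k\ge v$ we have $\sigma\le v/k$, and (A-13) gives $|X|\le e(1+B)$. Therefore
$$X=-\int_0^RxV\sin2kx\,dx+O\big((1+B)v/k\big), \tag{A-16}$$
with an absolute constant. By the Riemann–Lebesgue lemma, (A-15) holds for all $k$ above some $k_*$. An AC thus requires $n\pi\le k_1L\le k_*C(B)R$. ∎

**Proposition 4:** For M1 with $ga>\pi$, the number of ACs in the $n$-th gap is given by (9). There is a constant $C'$ such that, for large $n$, this gap has an AC when $ga=\pi+C'/n$. Together with Proposition 3, this proves (8).

**Proof:** Put $\xi=a/L$ and $\zeta=(2n+1)\pi\xi$. By Proposition 3(c), we may keep $\xi$ bounded away from zero. For this model
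$$\tan\sigma=\frac{g\sin^2ka}{k+g\sin ka\cos ka}.$$
For large $\mathrm{Re}\,k$ and bounded $\mathrm{Im}\,k$, it follows that $\sigma=(g/k)\sin^2ka+O(k^{-2})$ and $X=-ga\sin2ka+O(1/k)$.

For $|\mathrm{Im}\,\zeta|\le1$, the contraction principle gives an analytic solution $S=n\pi+O(1/n)$ of $S=n\pi+\sigma(S\xi/a)$. By (A-14), the braces in (A-12) are therefore analytic in this strip and equal
$$F(\zeta)=\pi+ga\sin(\pi\xi)\cos\zeta+O(1/n).$$
This is uniform for bounded $ga$.

Consider one period $2\pi j\le\zeta\le2\pi(j+1)$, and let $A$ be the largest value of $ga\sin\pi\xi$ on it. By Cauchy's estimates, $F-\pi-A\cos\zeta$ and its first two derivatives are $O(1/n)$. Zeros of $F$ can lie only in the interval where $A\cos\zeta\le-2$, and $F$ is strictly convex there. So the period contains at most two zeros.

There are none if $A<\pi-C/n$. If $A>\pi+C/n$ there are two simple zeros, one a minimum and the other a maximum of $G_n$.

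For fixed $ga>\pi$, only $O(1)$ periods are left undecided. The set where $ga\sin\pi\xi>\pi$ has length $(2/\pi)\arccos(\pi/ga)$ in $\xi$, and one period has length $2/(2n+1)$. This gives (9). The period containing $\xi=1/2$ has $A=ga$, which gives the second claim. ∎

## Appendix 4

**Proposition 5:** For M2 with $a$ and $V_0$ fixed, $V_0a^2>\pi^2/4$ and $w\to\infty$, the total number of ACs is given by (11). The last AC is at $b\simeq3\sqrt3\,Q^2/\sqrt{E_*}$.

**Proof:** Proposition 2 counts the ACs attached to the lowest resonance, so we must bound the others. We may assume $E_*+\rho<V_0$. Let $\Pi$ denote any quantity bounded by a fixed power of $w$.

In (A-16) we have $B=O(w^2)$ and $v=O(w)$, and the integral is $O(w/k)$. So the lower level of any AC has $k_1\le\Pi$. Comparison with the empty box gives $E_{n+1}\le4E_n+V_0$, so $k_2\le\Pi$ as well.

*Bound on $b$ and $n$.* If $b$ exceeds a large constant, the level spacing in $I$ is below $\rho/2$. The two levels of an unattached AC then lie either both below $E_*-\rho/3$ or both above $E_*+\rho/3$.

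Write $\theta_k=d\theta/dk$ for the phase (3). At an AC the function $(b+\theta_k)/k^2$ takes equal values at $k_1$ and $k_2$. By Rolle's theorem, at some intermediate $k$,
$$b=\tfrac12k\theta_{kk}-\theta_k. \tag{A-17}$$

Normalize $u'(0)=1$. By (A-2), $e^{-pw}f$ converges in a complex neighbourhood of $0\le k\le\sqrt{E_*-\rho/3}$ to a function without zeros. In the lower range, (A-17) therefore gives $b=O(1)$.

For the upper range put $p_1=\sqrt{V_0-E_*-\rho/3}$. The transfer matrix across $(0,R)$, its inverse and its first two $k$-derivatives are bounded by $\Pi e^{p_1w}$. The same bound then holds for $1/|f|$, $|f_k|$ and $|f_{kk}|$. Since $\theta=-\mathrm{Im}\ln f$, Eq. (A-17) gives $b\le\Pi e^{4p_1w}$. Because $n\pi\le k_1L$, every unattached AC has
$$b\le\Pi e^{4p_1w},\qquad n\le\Pi e^{4p_1w}. \tag{A-18}$$

*Bound for one pair.* We use the o-minimality theorem of van den Dries and Miller [12], in the following form. Consider a set defined by a fixed first-order formula built from polynomials, the exponential function, and analytic functions restricted to compact intervals. The number of its connected components is bounded independently of the real parameters in the formula.

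Cut $0<k\le\Pi$ at $k=\sqrt{V_0}$. Cut it further into $\Pi$ intervals, on each of which $ka$ and, above the barrier, $w\sqrt{k^2-V_0}$ vary by at most 1. Subtract from these arguments suitable multiples of $2\pi$, treated as real parameters. On each interval $u(R)$ and $u'(R)$ are then given by formulas of the stated kind.

In particular $u(R)$, whose zeros are isolated, has a bounded number of zeros on each interval. Cut at these zeros too. On each open piece, $\theta=j\pi+\mathrm{arccot}(u'/ku)$ with $j$ constant, so $\theta$ and $\theta_k$ are also given by such formulas.

Now restrict $k_1$ and $k_2$ to two given pieces. The stationary points of $G_n$ are the values of $b$ for which
$$bk_1+\theta(k_1)=n\pi,\qquad bk_2+\theta(k_2)=(n+1)\pi,\qquad \frac{b+\theta_k(k_1)}{k_1^2}=\frac{b+\theta_k(k_2)}{k_2^2}$$
have a solution. With $n$ treated as a real parameter, this set has a bounded number of components. Each component is a point, because $G_n$ is analytic and not constant. Each cut point adds at most two values of $b$, because the levels are strictly monotonic. So every pair of levels has at most $\Pi$ ACs.

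By (A-18), there are thus at most $\Pi e^{4p_1w}$ unattached ACs. Since $Q^2\asymp e^{4pw}$ and $p=\sqrt{V_0-E_*}>p_1$, this proves (11). The bound on $b$ in (A-18) shows that the last AC is attached, so it occurs at $b\simeq\pi N_0/\sqrt{E_*}$. ∎
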